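\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,url}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\PP}{\operatorname{\mathsf{P}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}[1]{\,\mathbf{I}\{#1\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On L\'evy's maximal inequality without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'evy's maximal inequality for sums of independent symmetric random vectors is extended, in its integrated form, to arbitrary zero-mean summands: $\E\max_{k\le n}\Phi(S_k)\le2\E\Phi(S_n)$ for every nonnegative continuous convex function $\Phi$ on a separable Banach space. On the real line this is a theorem of Choi and Klass. The factor $2$ is the best possible. The best factors, $2^d$ and $4^d$, are also found for the maxima of the sums of a $d$-dimensional array over orthants and over boxes. The proofs rest on a deterministic inequality, which also covers some dependent summands. The bounds are compared with those obtained by symmetrization and by martingale methods.
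\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{intro}

Let $X_1,\dots,X_n$ be independent random vectors in a separable real Banach space $B$, with partial sums $S_k:=X_1+\dots+X_k$ and $S_0:=0$. Let $\C$ be the class of all continuous convex functions $\Phi\colon B\to\R$, and let $\C_+$ consist of its nonnegative members. If the $X_i$'s are symmetric, then L\'evy's inequality states that
\begin{equation}\label{eq:levy}
\PP\Big(\max_{0\le k\le n}\Phi(S_k)>t\Big)\le2\PP\big(\Phi(S_n)>t\big)
\end{equation}
for all $\Phi\in\C$ and $t\in\R$. It is usually stated for norms, as in \cite[Proposition~2.3]{LT}, but its proof by reflection uses only convexity. Integration in $t$ yields
\begin{equation}\label{eq:two}
\E\max_{0\le k\le n}\Phi(S_k)\le2\E\Phi(S_n)\quad\text{for all }\Phi\in\C_+.
\end{equation}

Suppose now that the $X_i$'s are only assumed to have zero means. Then \eqref{eq:levy} fails, whatever constant is put in place of $2$. The problem considered here is whether \eqref{eq:two} survives. Since $(\Phi(S_k))$ is a submartingale, $\E\Phi(S_n)$ is the largest expected reward obtainable by a stopping rule. So, \eqref{eq:two} is also a prophet inequality.

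Two general methods are available. The first is symmetrization. If $(S'_k)$ is an independent copy of $(S_k)$, then Jensen's inequality and the symmetric case give
\begin{equation}\label{eq:symm}
\E\max_k\Phi(S_k)\le2\E\Phi(S_n-S'_n)\le\E\Phi(2S_n)+\E\Phi(-2S_n)
\end{equation}
for $\Phi\in\C_+$. In particular, for $p\ge1$ one has
\begin{equation}\label{eq:Cp}
\E\max_k\|S_k\|^p\le C\,\E\|S_n\|^p
\end{equation}
with $C=2^{p+1}$. For a general $\Phi$, however, doubling the argument cannot be compensated by any constant factor. Examples are $\Phi(x)=e^{\lambda\|x\|}$ and $\Phi(x)=(\|x\|-t)_+$, where $u_+:=\max(u,0)$.

The second method is Doob's martingale inequality. It gives \eqref{eq:Cp} with $C=(p/(p-1))^p$, which exceeds $e$ for all $p>1$ and tends to infinity as $p\downarrow1$. For real-valued summands, \eqref{eq:Cp} with $C=8$ for all $p\ge1$ is a classical result of Doob \cite[Chapter~VII, Theorem~5.1]{doob}.

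On the real line the problem has been solved. For identically distributed summands, Klass \cite{klass89} showed that $\E\max_k(S_k)_+\le(2-1/n)\E(S_n)_+$; he considered more general convex functions in \cite{klass93}. Choi and Klass \cite{CK} then proved that
\begin{equation}\label{eq:CK}
\E f\big((\max_kS_k-t)_+\big)\le2\E f\big((S_n-t)_+\big)-f(0)
\end{equation}
for all real $t$ and all nondecreasing convex $f$ on $[0,\infty)$. By splitting $\Phi$ into two monotone parts, one gets \eqref{eq:two} for $B=\R$. They also showed that independence can be relaxed to the condition
\begin{equation}\label{eq:U}
\E(X_k\mid X_j,\ j\ne k)=0\quad\text{almost surely, for all }k.
\end{equation}
Random variables satisfying \eqref{eq:U} are called unordered martingale differences. For vectors, one cannot simply apply \eqref{eq:CK} to a linear functional of the sums, because the functional that supports $\Phi$ at the maximum depends on the entire path. We are not aware of an earlier proof of \eqref{eq:two} for zero-mean vectors and all $\Phi\in\C_+$, even with another absolute constant in place of $2$.

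The same problem arises for real-valued summands indexed by a $d$-dimensional grid. Wichura \cite{wichura} showed that the largest squared partial sum has expectation at most $4^d$ times the variance of the total sum. Cairoli's inequality \cite{cairoli} gives the factor $(p/(p-1))^{pd}$ for moments of order $p>1$. Inequality \eqref{eq:CK} cannot be iterated to improve these factors, since the maximum over one index is a convex function of many real variables.

In this paper, \eqref{eq:two} is proved in every separable Banach space, under condition \eqref{eq:U} alone. The vector inequality can be iterated, and it yields the best possible factor $2^d$ for arrays.

\section{Statements of the main results}\label{results}

All random vectors below are assumed to be Bochner integrable. Each $\Phi\in\C$ has a continuous affine minorant, and so the expectations in the following theorem exist in $(-\infty,\infty]$.

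\begin{theorem}\label{th:main}
Let $X_1,\dots,X_n$ be random vectors in $B$ satisfying \eqref{eq:U}; for instance, they may be independent with zero means. Let
$K:=\conv\{S_n-S_k\colon0\le k\le n\}$. Then for all $\Phi\in\C$
\begin{equation}\label{eq:main}
\E\max_{0\le k\le n}\Phi(S_k)+\E\min_{x\in K}\Phi(x)\le2\E\Phi(S_n).
\end{equation}
In particular, \eqref{eq:two} holds.
\end{theorem}

Proofs are collected in Section~\ref{proofs}. Theorem~\ref{th:main} is obtained by taking expectations in the following deterministic inequality.

\begin{theorem}\label{th:path}
Let $\ell_1,\dots,\ell_N$ be affine functions on a real vector space, with linear parts $\lambda_1,\dots,\lambda_N$, and let $\Phi:=\max_\theta\ell_\theta$. Take any vectors $x_1,\dots,x_n$, with partial sums $s_0=0,s_1,\dots,s_n$. For $k=1,\dots,n$, let $\theta_k$ be the smallest $\theta\in\{1,\dots,N\}$ that maximizes
\begin{equation}\label{eq:u}
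u_k(\theta):=\max_{0\le i<k}\ell_\theta(s_i)+\min_{k\le i\le n}\lambda_\theta(s_n-s_i).
\end{equation}
Then $\theta_k$ is a function of $(x_j)_{j\ne k}$ only, and
\begin{equation}\label{eq:path}
\max_{0\le k\le n}\Phi(s_k)+\max_\theta\min_{0\le k\le n}\ell_\theta(s_n-s_k)
\le2\Phi(s_n)-\sum_{k=1}^n\lambda_{\theta_k}(x_k).
\end{equation}
\end{theorem}

Pathwise proofs of Doob's inequalities were given by Acciaio et al.\ \cite{abpst}. There the multiplier of the $k$th increment depends on the past, whereas here it depends on both the past and the future. The combination in \eqref{eq:u} of the maximum of one part of a walk with the minimum of another part is familiar from Wendel's identity for the order statistics of partial sums \cite{wendel}.

Applying \eqref{eq:two} to $(\Phi-t)_+$, one sees that L\'evy's inequality holds without symmetry after one integration.

\begin{corollary}\label{cor:integrated}
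Assume \eqref{eq:U} and take any $\Phi\in\C$. Let $M:=\max_k\Phi(S_k)$ and $F:=\Phi(S_n)$. Then for all $t\in\R$
\begin{equation}\label{eq:integrated}
\E(M-t)_+\le2\E(F-t)_+;
\end{equation}
that is, $\int_t^\infty\PP(M>s)\,ds\le2\int_t^\infty\PP(F>s)\,ds$. Equivalently,
$$\E\max(M,t)\le\E F+\E|F-t|.$$
\end{corollary}

With $B=\R$, $\Phi(x)\equiv x$, and $t$ a median of $S_n$, the last inequality is the second main result of \cite{CK}.

The next two propositions show in what sense these results are optimal.

\begin{proposition}\label{prop:exact}
For affine $\Phi$, one has equality in \eqref{eq:main}. For each $p\ge1$, the factor $2$ in \eqref{eq:two} is the best possible for the function $\Phi(x)=x_+^p$ on $\R$.
\end{proposition}

\begin{proposition}\label{prop:class}\
\begin{enumerate}[(i)]
\item Let $0\le\alpha<1$, with $0^0:=0$. Under the conditions of Corollary~\ref{cor:integrated}, there is no constant $C$ for which $\E(M-t)_+^\alpha\le C\E(F-t)_+^\alpha$ always holds, even for two independent real-valued summands.
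\item Inequality \eqref{eq:two} fails, with any constant in place of $2$, if \eqref{eq:U} is weakened to the martingale property of $(S_k)$. It also fails in this way for independent zero-mean vectors in $\R^n$ if $\Phi\ge0$ is only convex in each coordinate separately.
\end{enumerate}
\end{proposition}

Let us now turn to maxima over more general families of sums. Let $I$ be a finite nonempty set. A \emph{chain} is a nonempty family of subsets of $I$ that is linearly ordered by inclusion. For $A\subseteq I$, write $S_A:=\sum_{i\in A}X_i$.

\begin{theorem}\label{th:chains}
Let $(X_i)_{i\in I}$ be random vectors in $B$ satisfying \eqref{eq:U}. Let $\A_1,\dots,\A_d$ be chains, and let
$\A:=\{A_1\cap\dots\cap A_d\colon A_r\in\A_r\text{ for all }r\}$. Then for all $\Phi\in\C_+$ and $t>0$
\begin{align}
\E\max_{A\in\A}\Phi(S_A)&\le2^d\,\E\Phi(S_I),\label{eq:chains}\\
t\,\PP\Big(\max_{A\in\A}\Phi(S_A)\ge t\Big)&\le2^{d-1}\E\Phi(S_I).\label{eq:weak}
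\end{align}
\end{theorem}

Suppose that $I$ is a product of $d$ finite intervals of integers, with the coordinatewise order. The orthants $\{i\in I\colon i\le k\}$ are intersections of members of $d$ chains. The boxes $\{i\in I\colon j\le i\le k\}$ are intersections of members of $2d$ chains. Thus, one has

\begin{corollary}\label{cor:arrays}
For such an index set $I$, under condition \eqref{eq:U}, for all $\Phi\in\C_+$
\begin{equation}\label{eq:arrays}
\E\max_{\text{\rm orthants }A}\Phi(S_A)\le2^d\,\E\Phi(S_I)
\quad\text{and}\quad
\E\max_{\text{\rm boxes }A}\Phi(S_A)\le4^d\,\E\Phi(S_I).
\end{equation}
\end{corollary}

\begin{proposition}\label{prop:exact-d}
For every $d$, the factors $2^d$ and $4^d$ in \eqref{eq:arrays} are the best possible. This remains so for independent real-valued summands and for $\Phi$ restricted to the family $\{|\cdot|^p\colon p\ge1\}$.
\end{proposition}

\section{Applications and comparison with known bounds}\label{appl}

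\subsection{Moments}

Let $C_p$ be the least $C$ for which \eqref{eq:Cp} holds for all $B$, all $n$, and all independent zero-mean summands. For a standard Brownian motion $(Z_t)$, multiple reflection gives
$$\E\max_{0\le t\le1}|Z_t|^p=c_p\E|Z_1|^p,\quad\text{where}\quad c_p:=2\sum_{j=0}^\infty\frac{(-1)^j}{(2j+1)^p};$$
see e.g.\ \cite{peskir}. Sampling $(Z_t)$ on finer and finer grids shows that $C_p\ge c_p$. Together with Theorem~\ref{th:main}, this yields

\begin{corollary}\label{cor:Cp}
For all $p\ge1$, one has $2(1-3^{-p})\le c_p\le C_p\le2$.
\end{corollary}

The bounds on $C_p$ compare as follows.
\begin{center}
\begin{tabular}{l|cccc}
&$p=1$&$p=2$&$p=3$&$p\to\infty$\\ \hline
symmetrization, \eqref{eq:symm}&$4$&$8$&$16$&$\infty$\\
Doob's martingale inequality&$\infty$&$4$&$3.375$&$e$\\
Theorem~\ref{th:main}&$2$&$2$&$2$&$2$\\
lower bound $c_p$&$\pi/2$&$1.83\dots$&$1.93\dots$&$2$
\end{tabular}
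\end{center}
So, $2$ is the least constant that can replace Doob's $8$ for all $p\ge1$ at once. The exact value of $C_p$ for an individual $p$ is not determined here.

For one-sided suprema, the factor $2$ is exact for each $p$. Let $\xi_1,\dots,\xi_n$ be independent random elements, and let $\mathcal G$ be a countable class of measurable functions such that $\E g(\xi_i)=0$ for all $i$ and all $g\in\mathcal G$. Apply \eqref{eq:two} to finite subclasses of $\mathcal G$ and use monotone convergence. This gives
$$\E\max_{k\le n}\Big(\sup_{g\in\mathcal G}\sum_{i=1}^kg(\xi_i)\Big)_+^p
\le2\E\Big(\sup_{g\in\mathcal G}\sum_{i=1}^ng(\xi_i)\Big)_+^p,\qquad p\ge1,$$
and the factor is the best possible by Proposition~\ref{prop:exact}.

For arrays, Corollary~\ref{cor:arrays} replaces the factors $4^d$ of Wichura and $(p/(p-1))^{pd}$ of Cairoli by $2^d$, and it includes the case $p=1$.

\begin{remark}
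Let $(Y_t)$ be a right-continuous zero-mean process in $B$ with independent increments and $Y_0=0$. Approximation along dyadic grids gives $\E\sup_{t\le T}\Phi(Y_t)\le2\E\Phi(Y_T)$ for all $\Phi\in\C_+$ and $T>0$.
\end{remark}

\subsection{Tail probabilities}

By \eqref{eq:weak}, a tail bound derived from a convex moment of $S_I$ extends to $\max_{A\in\A}S_A$ at the price of the factor $2^{d-1}$. Here is an example. Let the $X_i$'s be independent, real-valued, and zero-mean, with
\begin{equation}\label{eq:cond}
X_i\le y,\qquad\sum_i\E X_i^2\le\sigma^2,\qquad\sum_i\E(X_i)_+^3\le\varepsilon\sigma^2y,
\end{equation}
where $y>0$, $\sigma>0$, and $0<\varepsilon<1$. Put $\eta:=\Gamma+y(\Pi-\E\Pi)$, where $\Gamma$ is centered normal with variance $(1-\varepsilon)\sigma^2$ and $\Pi$ is an independent Poisson variable with mean $\varepsilon\sigma^2/y^2$. Pinelis \cite[Theorem~2.1]{pinelis} proved that $\E f(S_I)\le\E f(\eta)$ for all twice continuously differentiable $f$ such that $f$ and $f''$ are nondecreasing and convex. Taking $\Phi=f=(\cdot-t)_+^3$ in \eqref{eq:weak}, one obtains

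\begin{corollary}\label{cor:tails}
Under conditions \eqref{eq:cond}, with $\A$ as in Theorem~\ref{th:chains}, for all $x\in\R$
$$\PP\Big(\max_{A\in\A}S_A\ge x\Big)\le2^{d-1}\inf_{t<x}\frac{\E(\eta-t)_+^3}{(x-t)^3}.$$
\end{corollary}

Iterating Doob's inequality would give $(27/8)^{d-1}$ here in place of $2^{d-1}$. For bounds based on exponential moments, it would give $e^{d-1}$.

\subsection{Dependent summands}

To use Theorem~\ref{th:path}, one needs only a lower bound on $\E\lambda_{\theta_k}(X_k)$. We give two cases in which such a bound is available without \eqref{eq:U}.

Real-valued $X_1,\dots,X_n$ are called \emph{associated} if any two coordinatewise nondecreasing functions of them have a nonnegative covariance, whenever it exists. In the zero-mean case, Newman and Wright \cite{NW} showed that $\E(\max_kS_k)^2\le\E S_n^2$. The following proposition needs only first moments.

\begin{proposition}\label{prop:assoc}
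Inequality \eqref{eq:two} holds for associated zero-mean real-valued $X_1,\dots,X_n$. In particular, $\E\max_k|S_k|\le2\E|S_n|$.
\end{proposition}

\begin{proposition}\label{prop:sample}
Let $X_1,\dots,X_n$ be drawn without replacement from a list of $L>n$ vectors in $B$ with sum $0$. Then
$$\E\max_{k\le n}\|S_k\|\le\Big(2+\frac n{L-n}\Big)\E\|S_n\|.$$
\end{proposition}

\section{Proofs}\label{proofs}

In Subsection~\ref{proofs1}, four lemmas are stated and the results above are deduced from them. The lemmas are proved in Subsection~\ref{proofs2}. The main step is Lemma~\ref{lem:step}.

\subsection{Statements of lemmas, and proofs of the theorems and propositions}\label{proofs1}

The first two lemmas refer to the setting of Theorem~\ref{th:path}. Put
$$a_i(\theta):=\ell_\theta(s_i),\qquad F:=\Phi(s_n)=\max_\theta a_n(\theta),\qquad H(t):=-|t-F|.$$
Introduce the following functions of $\theta$:
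\begin{align*}
P_k&:=\max_{0\le i\le k}a_i,\qquad Q_k:=\max_{k\le i\le n}a_i,\qquad R_k:=\min(P_k,Q_k)&&(0\le k\le n),\\
b_k&:=\min(P_{k-1},Q_k),\qquad\alpha_k:=P_k-P_{k-1}&&(1\le k\le n),\\
\beta_k&:=Q_k-Q_{k+1}&&(0\le k\le n-1).
\end{align*}
Clearly, $\alpha_k\ge0$ and $\beta_k\ge0$. Since $\lambda_\theta(s_n-s_i)=a_n(\theta)-a_i(\theta)$, definition \eqref{eq:u} reads
\begin{equation}\label{eq:uPQ}
u_k=a_n+P_{k-1}-Q_k.
\end{equation}
Finally, let $U_k:=\max_\theta u_k(\theta)=u_k(\theta_k)$.

\begin{lemma}\label{lem:one}
For each $\theta$ and each $k=1,\dots,n-1$:
\begin{enumerate}[(i)]
\item $u_{k+1}=u_k+\alpha_k+\beta_k$;
\item if $\alpha_k>0$, then $u_k+\alpha_k\le F$;
\item $R_k=b_k+\alpha_k=b_{k+1}+\beta_k$;
\item $a_k\le R_k$, with equality if $u_{k+1}>u_k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:step}
For each $k=1,\dots,n-1$,
$$D_k:=(a_k-b_k)(\theta_k)-(a_k-b_{k+1})(\theta_{k+1})\le H(U_{k+1})-H(U_k).$$
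\end{lemma}

The other two lemmas are standard.

\begin{lemma}\label{lem:approx}
For each $\Phi\in\C$ there are continuous affine functions $\ell_1,\ell_2,\dots$ on $B$ such that
$$\sup_\theta\min_{x\in T}\ell_\theta(x)=\min_{x\in\conv T}\Phi(x)$$
for every finite nonempty $T\subset B$. In particular, $\sup_\theta\ell_\theta=\Phi$.
\end{lemma}

\begin{lemma}\label{lem:walk}
Let $(W_k)$ be a simple symmetric random walk with $W_0=0$, and let $W_n^*:=\max_{0\le k\le n}W_k$. Then for any function $f$
$$\E f(W_n^*)=\E f(W_n)\ii{W_n\ge0}+\E f(W_n-1)\ii{W_n\ge1}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:path}]
The first term in \eqref{eq:u} involves only $x_1,\dots,x_{k-1}$, and the second only $x_{k+1},\dots,x_n$. So, $\theta_k$ does not depend on $x_k$.

Let $M$ and $m$ denote the first and the second term on the left-hand side of \eqref{eq:path}. Since $\ell_\theta(s_n-s_k)=(a_0+a_n-a_k)(\theta)$, one has
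$$M=\max_\theta P_n(\theta)\ge F\quad\text{and}\quad m=\max_\theta(a_0+a_n-Q_0)(\theta)\le F.$$
Write $\lambda_{\theta_k}(x_k)=(a_k-b_k)(\theta_k)-(a_{k-1}-b_k)(\theta_k)$ and regroup the terms:
\begin{equation}\label{eq:regroup}
\sum_{k=1}^n\lambda_{\theta_k}(x_k)=(b_1-a_0)(\theta_1)+\sum_{k=1}^{n-1}D_k+(a_n-b_n)(\theta_n).
\end{equation}

Consider the first term on the right. Since $P_0=a_0$ and $Q_0=\max(a_0,Q_1)$, one has $b_1-a_0=-(a_0-Q_1)_+=-\beta_0$. Also, $m=\max_\theta(u_1-\beta_0)(\theta)$ by \eqref{eq:uPQ}, whence $U_1-\beta_0(\theta_1)\le m\le U_1$. The function $H$ is $1$-Lipschitz, and so
\begin{equation}\label{eq:first}
(b_1-a_0)(\theta_1)=-\beta_0(\theta_1)\le H(U_1)-H(m).
\end{equation}

Next, consider the last term. Since $Q_n=a_n$, one has $u_n=P_{n-1}$. Hence, $a_n-b_n=(a_n-u_n)_+$ and $M=\max(U_n,F)$. It follows that
\begin{equation}\label{eq:last}
(a_n-b_n)(\theta_n)\le(F-U_n)_+=H(M)-H(U_n).
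\end{equation}

Substitute \eqref{eq:first}, \eqref{eq:last}, and the bounds of Lemma~\ref{lem:step} into \eqref{eq:regroup}. The resulting sum telescopes. Since $m\le F\le M$, one gets
$$\sum_{k=1}^n\lambda_{\theta_k}(x_k)\le H(M)-H(m)=2F-M-m,$$
which is \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\ell_1,\ell_2,\dots$ from Lemma~\ref{lem:approx}. Fix $N$ and apply Theorem~\ref{th:path} to $\ell_1,\dots,\ell_N$ and $x_k=X_k$. The index $\theta_k$ is a Borel function of $(X_j)_{j\ne k}$. So, by \eqref{eq:U},
$$\E\lambda_{\theta_k}(X_k)=\sum_{\theta=1}^N\E\lambda_\theta(X_k)\ii{\theta_k=\theta}=0.$$
Taking expectations in \eqref{eq:path} and using $\ell_\theta\le\Phi$, one has
$$\E\max_{\theta\le N}\max_k\ell_\theta(S_k)+\E\max_{\theta\le N}\min_k\ell_\theta(S_n-S_k)\le2\E\Phi(S_n).$$
Both random variables on the left are integrable and nondecreasing in $N$. By Lemma~\ref{lem:approx}, their limits are $\max_k\Phi(S_k)$ and $\min_K\Phi$. Now \eqref{eq:main} follows by monotone convergence.
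\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $\Phi=c+\lambda$ with $\lambda$ linear. Then $\max_k\Phi(S_k)+\min_K\Phi=2c+\lambda(S_n)$, so that both sides of \eqref{eq:main} equal $2c$.

By Lemma~\ref{lem:walk}, $\E(W_n^*)^p=\E(W_n)_+^p+\E(W_n-1)_+^p$. The $L^p$ norms of $(W_n)_+$ and $(W_n-1)_+$ differ by at most $1$ and tend to infinity. Hence, $\E(W_n^*)^p/\E(W_n)_+^p\to2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Let $\varepsilon_1,\varepsilon_2,\dots$ be independent Rademacher variables.

(i) Take $\Phi(x)\equiv x$, $t=0$, and $X_1=\varepsilon_1$. Let $X_2$ be independent of $X_1$ and take the values $-1$ and $(1-\delta)/\delta$ with probabilities $1-\delta$ and $\delta$. Then $\E M_+^\alpha\ge\frac12$, whereas $\E F_+^\alpha\le\delta^{1-\alpha}\to0$ as $\delta\downarrow0$.

(ii) Let $V_k:=\prod_{i\le k}(1+\varepsilon_i)$, with $V_0=1$. Then $\E V_n=1$ and $\E\max_{k\le n}V_k=1+n/2$. For the first claim, take $S_k=V_k-1$ and $\Phi(x)=(1+x)_+$. For the second, take $X_k=\varepsilon_ke_k$, where $(e_k)$ is the standard basis of $\R^n$, and $\Phi(x)=\prod_i(1+x_i)_+$. In both cases $\Phi(S_k)=V_k$.
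\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chains}]
We prove \eqref{eq:chains} by induction on $d$, starting with the trivial case $d=0$, $\A=\{I\}$. Let $d\ge1$, and let $\A'$ be the family formed from the first $d-1$ chains. On the Banach space $B^I$, define the nonnegative continuous convex function
$$\Psi(x):=\max_{A\in\A'}\Phi\Big(\sum_{i\in A}x_i\Big).$$
Enumerate $I$ as $\{1,\dots,n\}$ so that every member of $\A_d$ is an initial segment. Let $Y_k\in B^I$ have $k$th coordinate $X_k$ and all other coordinates $0$. Put $T_k:=Y_1+\dots+Y_k$, with $T_0=0$. Then the $Y_k$'s satisfy \eqref{eq:U}, and
$$\max_{A\in\A}\Phi(S_A)\le\max_{0\le k\le n}\Psi(T_k).$$
By the induction hypothesis, $\E\Psi(T_n)\le2^{d-1}\E\Phi(S_I)$. So, Theorem~\ref{th:main} gives \eqref{eq:chains}.

For \eqref{eq:weak}, one may assume that $\E\Phi(S_I)<\infty$. By \eqref{eq:U}, $(T_k)$ is a martingale, and so $(\Psi(T_k))$ is a nonnegative submartingale. It remains to use Doob's inequality $t\PP(\max_k\Psi(T_k)\ge t)\le\E\Psi(T_n)$.
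\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact-d}]
For $h>0$, Lemma~\ref{lem:walk} gives
$$\rho:=\frac{\E e^{hW_n^*}}{\E e^{hW_n}}\ge(1+e^{-h})\big(1-(\cosh h)^{-n}\big).$$
This lower bound is arbitrarily close to $2$ if $h$ is small and then $n$ is large.

Take $I=\{0,\dots,n\}^d$ for orthants and $I=\{-n,\dots,n\}^d$ for boxes. Let the $X_i$'s be independent Rademacher variables at the points $i$ with exactly one nonzero coordinate, and let $X_i=0$ elsewhere. Each half-axis then carries its own simple random walk. Consider only the orthants, or the boxes, that contain the origin. The maximum of $S_A$ over these sets is a sum of $d$, respectively $2d$, independent copies of $W_n^*$. So, for $\Phi(x)=e^{hx}$, the ratio $\E\max_A\Phi(S_A)/\E\Phi(S_I)$ over these sets equals $\rho^d$, respectively $\rho^{2d}$.

To pass to power functions, put an independent Rademacher variable multiplied by $p/h$ at the origin. With $n$ and $h$ fixed, the probability space is finite, and $(h/p)^p\,|s\pm p/h|^p\to e^{\pm hs}$ as $p\to\infty$. By symmetry, the ratios for $\Phi=|\cdot|^p$ tend to $\rho^d$ and $\rho^{2d}$.
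\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:assoc}]
By monotone convergence, one may assume that $\Phi$ is a nonnegative maximum of finitely many affine functions. Then it attains its minimum at some point $x_0$, and
$$\Phi(x)=\Phi\big(\max(x,x_0)\big)+\big[\Phi\big(\min(x,x_0)\big)-\Phi(x_0)\big].$$
Both summands are monotone functions of the same kind. Since the $-X_i$'s are also associated, it suffices to consider $\Phi=\max_\theta\ell_\theta$, where all the $\ell_\theta$'s are nondecreasing and one of them is $0$.

In this case the second term in \eqref{eq:path} is nonnegative, and $u_k(\theta)=\ell_\theta(G_k)$, where
$$G_k:=\max_{0\le i<k}S_i+\min_{k\le i\le n}(S_n-S_i)$$
is nondecreasing in each $X_j$. So, the slope of $\ell_{\theta_k}$ has the form $g(G_k)$, where $g(w)$ is a subgradient of $\Phi$ at $w$ for every $w$. Such a function $g$ is bounded and nondecreasing. By association, $\E\lambda_{\theta_k}(X_k)=\E g(G_k)X_k\ge0$. Now take expectations in \eqref{eq:path}.
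\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Choose finitely many linear functionals $\ell_\theta=\lambda_\theta$ of norm at most $1$, including $0$, whose maximum equals the norm at each possible value of each $S_k$. Apply Theorem~\ref{th:path} to them.

Given the other $n-1$ draws, the $k$th draw is uniform on the remaining $L-n+1$ items, whose sum is $X_k-S_n$. Hence,
$$(L-n+1)\E\lambda_{\theta_k}(X_k)=\E\lambda_{\theta_k}(X_k)-\E\lambda_{\theta_k}(S_n),$$
and so $\E\lambda_{\theta_k}(X_k)\ge-\E\|S_n\|/(L-n)$. Now take expectations in \eqref{eq:path}, where the second term is again nonnegative.
\end{proof}

\subsection{Proofs of the lemmas}\label{proofs2}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Part (i) is immediate from \eqref{eq:uPQ}.

Suppose that $\alpha_k>0$. Then $P_{k-1}<P_k=a_k\le Q_k$. Hence, $u_k+\alpha_k=a_n+a_k-Q_k\le a_n\le F$, which is (ii). Also, $R_k=a_k$ and $b_k=P_{k-1}$, so that $R_k=b_k+\alpha_k$. If $\alpha_k=0$, the last identity is obvious.

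Similarly, suppose that $\beta_k>0$. Then $Q_{k+1}<Q_k=a_k\le P_k$. Hence, $R_k=a_k$ and $b_{k+1}=Q_{k+1}$, so that $R_k=b_{k+1}+\beta_k$. If $\beta_k=0$, the last identity is obvious. This proves (iii).

The inequality $a_k\le R_k$ follows from the definitions. We have just seen that $a_k=R_k$ if $\alpha_k>0$ or $\beta_k>0$. In view of (i), this proves (iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $\theta:=\theta_k$ and $\theta':=\theta_{k+1}$. We shall show that
\begin{equation}\label{eq:twosteps}
D_k\le\alpha_k(\theta)-\beta_k(\theta')\le H(U_{k+1})-H(U_k).
\end{equation}

By Lemma~\ref{lem:one}(iii),
\begin{equation}\label{eq:D}
D_k=\alpha_k(\theta)-\beta_k(\theta')+(a_k-R_k)(\theta)-(a_k-R_k)(\theta').
\end{equation}
If $\theta=\theta'$, the last two terms cancel. Suppose that $\theta\ne\theta'$. Then $u_{k+1}(\theta')>u_k(\theta')$. Indeed, otherwise Lemma~\ref{lem:one}(i) would give
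$$U_{k+1}=u_{k+1}(\theta')=u_k(\theta')\le U_k=u_k(\theta)\le u_{k+1}(\theta)\le U_{k+1}.$$
Each of $\theta$ and $\theta'$ would then maximize both $u_k$ and $u_{k+1}$. As the smallest maximizers were chosen, this would force $\theta=\theta'$. So, by Lemma~\ref{lem:one}(iv), $(a_k-R_k)(\theta')=0$ and $(a_k-R_k)(\theta)\le0$. In both cases, \eqref{eq:D} yields the first inequality in \eqref{eq:twosteps}.

To prove the second one, put
$$v:=U_k+\alpha_k(\theta)\quad\text{and}\quad w:=U_{k+1}-\beta_k(\theta')=u_k(\theta')+\alpha_k(\theta').$$
By Lemma~\ref{lem:one}(i), $v\le u_{k+1}(\theta)\le U_{k+1}$. By Lemma~\ref{lem:one}(ii), either $\alpha_k(\theta)=0$ or $v\le F$. Since $H$ has slope $1$ on $(-\infty,F]$, one has $H(v)-H(U_k)=\alpha_k(\theta)$ in either case. It remains to check that
\begin{equation}\label{eq:remains}
H(U_{k+1})-H(v)\ge-\beta_k(\theta').
\end{equation}

\emph{Case 1: $w\le v$.} Then $0\le U_{k+1}-v\le\beta_k(\theta')$, and \eqref{eq:remains} holds because $H$ is $1$-Lipschitz.

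\emph{Case 2: $w>v$.} Then $w>U_k\ge u_k(\theta')$, so that $\alpha_k(\theta')>0$. By Lemma~\ref{lem:one}(ii), $v<w\le F$, whence $H(w)\ge H(v)$. By the Lipschitz property, $H(U_{k+1})\ge H(w)-\beta_k(\theta')$. So, \eqref{eq:remains} holds in this case as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $(z_j)$ be a dense sequence in $B$. By the Hahn--Banach theorem, there are continuous affine functions $g_j\le\Phi$ with $g_j(z_j)=\Phi(z_j)$. For any $x\in B$,
$$g_j(x)=2g_j(z_j)-g_j(2z_j-x)\ge2\Phi(z_j)-\Phi(2z_j-x),$$
and the right-hand side tends to $\Phi(x)$ as $z_j\to x$. Hence, $\sup_jg_j=\Phi$.

Let $\ell_1,\ell_2,\dots$ be all the finite convex combinations of the $g_j$'s with rational coefficients. Take a finite nonempty $T\subset B$. For each $\theta$,
$$\min_T\ell_\theta=\min_{\conv T}\ell_\theta\le\min_{\conv T}\Phi.$$
On the other hand, von Neumann's minimax theorem for the matrix $(g_j(x))_{j\le N,\,x\in T}$ gives
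$$\min_{\conv T}\,\max_{j\le N}g_j=\max_q\,\min_T\sum_{j\le N}q_jg_j\le\sup_\theta\min_T\ell_\theta.$$
Here $q$ runs over all probability vectors, and the last step uses the density of the rational ones. By Dini's theorem, $\max_{j\le N}g_j\to\Phi$ uniformly on the compact set $\conv T$. It remains to let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
By the reflection principle, $\PP(W_n^*\ge j)=\PP(W_n\ge j)+\PP(W_n\ge j+1)$ for all integers $j\ge0$. Hence, $\PP(W_n^*=j)=\PP(W_n=j)+\PP(W_n=j+1)$. Multiply by $f(j)$ and sum over $j\ge0$.
\end{proof}

\end{document}
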